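\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\newcommand{\CAR}{{\rm\underline{CAR}:\ }}
\newcommand{\CCR}{{\rm\underline{CCR}:\ }}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\V}{{\cal V}}
\newcommand{\W}{{\cal W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{\bf CONJUGACY OF BOGOLIUBOV AUTOMORPHISMS\\ OF CAR AND CCR ALGEBRAS}
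\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a conjugacy between ergodic Bogoliubov automorphisms of CAR or
CCR algebras, in the representations given by faithful quasi-free states, is
itself a Bogoliubov transformation, except on the part of the one-particle
space where the joint spectrum of the dynamics and the state is absolutely
continuous along lines or in the plane. This classifies all such systems of
zero entropy, as well as the shifts of free lattice gases with nowhere linear
dispersion.
\end{abstract}

\section{Introduction and statement of main result} \label{s1}

St{\o}rmer and Voiculescu \cite{SV} computed the dynamical entropy \cite{CNT}
of a Bogoliubov automorphism $\alpha_U$ with respect to a quasi-free state
$\omega_A$ when $A$ has pure point spectrum. After the work of Narnhofer and
Thirring \cite{NT} and of Park and Shin \cite{PS}, the general case was
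settled by Neshveyev \cite[Theorem 1.1]{N}. If $A_z$ are the fibres of $A$
over the absolutely continuous spectrum of $U$ and $\eta(t)=-t\log t$, then
\begin{equation} \label{e1.1}
h_{\omega_A}(\alpha_U)=\int_\T\Tr\big(\eta(A_z)\pm\eta(1\mp A_z)\big)\,dz,
\end{equation}
with the upper signs for CAR and the lower signs for CCR.

Entropy is a tool for the conjugacy problem, and (\ref{e1.1}) shows how much
of that problem it leaves untouched: it ignores the singular part of $U$ and
reduces the rest of the data to one number. For Connes--St{\o}rmer Bernoulli
shifts one number is enough, as Nicoara and Popa \cite{NP} have recently
proved. In general it is not, by the examples of non-conjugate K-systems with
equal entropy in \cite{GN} and \cite[Appendix A]{N}. We will show that, apart
from an explicit exceptional piece of the spectrum, a conjugacy preserves the
whole one-particle structure.

By a {\it quasi-free system} we mean a triple $(H,U,A)$, where $H$ is a
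separable complex Hilbert space, $U$ a unitary, and $A$ a bounded positive
operator commuting with $U$ such that $\Ker A=0$. For CAR we also require
$A\le1$ and $\Ker(1-A)=0$. The fields $\Phi(f)$, $f\in H$, the quasi-free
state $\omega_A$ and an operator $B$ are given by

\smallskip
\CAR $\Phi(f)=a(f)+a^*(f)$,\quad $\omega_A(a^*(f)a(g))=(Af,g)$,\quad
$B=A(1-A)^{-1}$;

\CCR $e^{i\Phi(f)}=W(f)$,\quad $\omega_A(W(f))=e^{-((1+2A)f,f)/4}$,\quad
$B=A(1+A)^{-1}$.

\smallskip\noindent
Let $M$ be the von Neumann algebra generated by the fields in the
GNS-representation, $\varphi$ the normal extension of $\omega_A$, and
$\alpha$ the automorphism $\Phi(f)\mapsto\Phi(Uf)$. The assumptions on the
kernels say that $\varphi$ is faithful. Its modular group is
$\Phi(f)\mapsto\Phi(B^{it}f)$. For $H_1\subset H$ we write $M(H_1)$ for the
algebra generated by $\Phi(f)$, $f\in H_1$. The data of a second system, of
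the same statistics, will carry a tilde. A {\it conjugacy} is an isomorphism
$\theta\colon\tilde M\to M$ such that $\theta\tilde\alpha=\alpha\theta$ and
$\varphi\theta=\tilde\varphi$.

A conjugacy intertwines the modular groups. So the relevant group is
$G=\Z\times\R$, acting on $H$ by $U_{(n,t)}=U^nB^{it}$, and spectral measures
live on the cylinder $\hat G=(\R/\Z)\times\R$. A {\it line} in $\hat G$ is
the image of a straight line in $\R^2$. Call a finite measure on $\hat G$
{\it flat} if it is a countable sum of point masses, of measures absolutely
continuous with respect to length on lines, and of a measure absolutely
continuous with respect to area. Call it {\it curved} if it is singular to
every flat measure. Then
$$
H=H_c\oplus H_f,
$$
where $H_c$ and $H_f$ consist of the vectors with curved and flat spectral
measures, respectively. Both subspaces reduce $U$ and $A$. The singular
continuous subspaces of $U$ and of $A$ are contained in $H_c$, since the
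coordinate projections of a flat measure have no singular continuous part.

\begin{theorem} \label{t1.1}
Let $\theta\colon\tilde M\to M$ be a conjugacy of quasi-free systems. For
CAR, assume that $\theta$ is even, i.e., preserves parity. Then
$$
\theta(M(\tilde H_c))=M(H_c),\qquad\theta(M(\tilde H_f))=M(H_f),
$$
and there is a real-linear bijection $V\colon\tilde H_c\to H_c$ such that
$V\tilde U=UV$ and
$$
\theta(\Phi(f))=\Phi(Vf)\quad\mbox{for all }f\in\tilde H_c.
$$
Moreover,

\CAR $V$ is isometric and $V\,i(1-2\tilde A)=i(1-2A)V$;

\CCR $V$ is unitary and $V\tilde A=AV$.
\end{theorem}

The automorphism $\alpha$ is ergodic exactly when $U$ has no eigenvectors. In
that case every isomorphism intertwining the automorphisms is automatically
state-preserving and even (Lemma~\ref{l2.3}).

Say that two systems are {\it one-particle equivalent} if the following pairs
of operators, formed for each of them, are unitarily equivalent:

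\smallskip
\CAR $(U\oplus\bar U,\ A\oplus(1-\bar A))$ on $H\oplus\bar H$;\qquad
\CCR $(U,A)$ on $H$.

\begin{corollary} \label{c1.2}
Two ergodic quasi-free systems are conjugate if and only if their curved
parts are one-particle equivalent and their flat parts are conjugate. In
particular, ergodic systems of zero entropy are conjugate if and only if they
are one-particle equivalent, and every conjugacy between them is a Bogoliubov
transformation.
\end{corollary}

For the trace on the CAR-algebra, $A=1/2$, this reads as follows. We denote
by $U_s$ and $U_a$ the singular and absolutely continuous parts of $U$.

\begin{corollary} \label{c1.3}
Let $U$ and $\tilde U$ have no eigenvectors. The automorphisms $\alpha_U$ and
$\alpha_{\tilde U}$ of the hyperfinite II$_1$-factor are conjugate if and
only if $U\oplus\bar U$ and $\tilde U\oplus\bar{\tilde U}$ have unitarily
equivalent singular parts and $\alpha_{U_a}$ is conjugate to
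$\alpha_{\tilde U_a}$. If $U=U_s$, then every automorphism of the factor, or
of the CAR C$^*$-algebra, that commutes with $\alpha_U$ is a Bogoliubov
automorphism.
\end{corollary}

The theorem also applies in positive entropy, for instance to the lattice
shifts studied in \cite{PS}.

\begin{corollary} \label{c1.4}
Let $H=\tilde H=L^2(\R/\Z)$, and let $U=\tilde U$, $A$, $\tilde A$ be the
operators of multiplication by $e^{2\pi ix}$, $\rho$, $\tilde\rho$. Suppose
that $\log(\rho/(1\mp\rho))$ is not affine on any subset of $[0,1)$ of
positive measure. Then the two systems are conjugate if and only if, for
almost all $x$,

\CAR $\{\rho(x),1-\rho(-x)\}=\{\tilde\rho(x),1-\tilde\rho(-x)\}$;

\CCR $\rho(x)=\tilde\rho(x)$.
\end{corollary}

Finally, one may forget the dynamics and keep only the state.

\begin{corollary} \label{c1.5}
If $A$ has purely singular continuous spectrum, then every state-preserving
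isomorphism $\tilde M\to M$ is a Bogoliubov transformation. For CCR, the
group of $\varphi$-preserving automorphisms of $M$ is the unitary group of
the commutant of $A$.
\end{corollary}

When the one-particle spectral type is singular to its higher convolution
powers, the one-particle space is a spectral subspace of the Fock space, and
linearity of self-conjugacies is immediate. This argument is classical for
Gaussian automorphisms, whose linear symmetries were studied by Lema\'nczyk,
Parreau and Thouvenot \cite{LPT} under an assumption on self-joinings. In
Theorem~\ref{t1.1} nothing is assumed about convolution powers,
multiplicities, joinings or mixing. On the flat part linearity can fail, and
we do not classify that part here.

\smallskip
The proof studies the terms of degree $k\ge2$ in the Fock expansion of
$\theta(\Phi(f))$. After the preliminaries of Section~\ref{s2}, we show in
Section~\ref{s3}, by an entropy estimate, that such a term can live only on
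resonances. These are the places where one of the $k$ frequencies is carried
non-singularly onto the spectrum of $f$ by adding the others. In
Section~\ref{s4} we use noncommutativity to show that the $k$ frequencies
must behave alike under all weak limits of the dynamics. Section~\ref{s5}
proves that these two requirements are incompatible for a curved measure, and
Section~\ref{s6} assembles the proof. Appendix~A discusses the flat part.

\section{Preliminaries} \label{s2}

It is convenient to describe both statistics in real terms. Let $K$ be a
separable real Hilbert space and $S$ a skew-adjoint contraction on $K$ with
$\Ker(1+S^2)=0$. Let $\K$ be the completion of the complexification $K_\C$
for the scalar product, linear in the first variable, determined by
\begin{equation} \label{e2.1}
\langle f,g\rangle=(f,g)_K+i(Sf,g)_K,\qquad f,g\in K.
\end{equation}
The natural map $\iota\colon K_\C\to\K$ is injective, has dense range, and
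$\|\iota\|\le\sqrt2$. We regard $K$ as a closed real subspace of $\K$.

Let $\F(\K)=\oplus_k\F_k$, $\F_k\subset\K^{\otimes k}$, be the antisymmetric
(CAR) or symmetric (CCR) Fock space. We write $\Omega$ for the vacuum, $P_k$
for the projection onto $\F_k$, and $\Gamma$ for second quantization. For
$f\in K$ let $\Phi(f)$ be the self-adjoint sum of the creation and
annihilation operators of $f$, so that $\Phi(f)\Omega=f$. These fields
generate a von Neumann algebra $M(K,S)$. The GNS-representation of $\omega_A$
is obtained by taking for $K$ the real space $H$, with

\smallskip
\CAR $(f,g)_K=\Rp(f,g)$,\quad $S=i(2A-1)$;

\CCR $(f,g)_K=\frac12\Rp((1+2A)f,g)$,\quad $S=-i(1+2A)^{-1}$.

\smallskip\noindent
The pair $(K,0)$ gives an algebra $M_0$ on $\F(K_\C)$ whose vacuum $\Omega_0$
defines a trace $\tau$. It is the Clifford algebra for CAR, and the algebra
of bounded functions of a Gaussian process for CCR.

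For CAR the algebras are graded by parity. For CCR we declare all elements to
be even, so that graded commutation is ordinary commutation. The following
facts are standard; see \cite[Section 5.2]{BR} and \cite[Chapter 17]{DG}.

\begin{itemize}
\item[(F1)] The vector $\Omega$ is cyclic and separating for $M=M(K,S)$, and
$\overline{M_{sa}\Omega}\cap\K=K$. The modular conjugation $J$ is the
restriction of the map
$f_1\otimes\ldots\otimes f_k\mapsto jf_k\otimes\ldots\otimes jf_1$. Here $j$
is an antiunitary on $\K$ commuting with all orthogonal operators on $K$ that
commute with $S$.

\item[(F2)] Let $K=K_1\oplus K_2$ with $S$-invariant summands. Then $M(K_1)$
and $M(K_2)$ graded commute and generate $M$, and the vacuum state is the
product of its restrictions. There are state-preserving conditional
expectations $E_l\colon M\to M(K_l)$, implemented by the projections onto
$\F(\K_l)=\overline{M(K_l)\Omega}$.

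\item[(F3)] For a quasi-free system and a closed complex subspace
$H_1\subset H$ reducing $A$, the algebra $M(H_1)$ is a factor \cite{AW,PSt}.
\end{itemize}

Let $Y$ be a self-adjoint operator affiliated with $M$ for which $\Omega$ is
an entire vector. Examples are the fields and their images under
state-preserving isomorphisms. Then $M'\Omega$ consists of entire vectors, so
it is a core, and $Y$ is determined by $Y\Omega$.

\begin{lemma} \label{l2.1}
In the situation of (F2), if $Y$ is as above and $Y\Omega\in\F(\K_1)$, then
$Y$ is affiliated with $M(K_1)$.
\end{lemma}

\proof Put $N=M(K_1)$ and let $e$ be the projection onto $\F(\K_1)$. It
commutes with $J$. Hence $JNJ\Omega$ is dense in the range of $e$, and
$(1-e)M'\Omega\subset M'\Omega$. For $\xi\in(1-e)M'\Omega$ and $b\in JNJ$ we
have $\langle b\Omega,Y\xi\rangle=\langle bY\Omega,\xi\rangle=0$, so
$eY\xi=0$. Since
$\langle Y^{n+1}\Omega,\xi\rangle=\langle Y^n\Omega,Y\xi\rangle$, induction
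gives $Y^n\Omega\in\F(\K_1)$ for all $n$. Therefore
$E_1(e^{itY})\Omega=e^{itY}\Omega$, that is, $e^{itY}\in N$.
\qed

The next lemma is where noncommutativity enters.

\begin{lemma} \label{l2.2}
For a quasi-free system, let $H=H_1\oplus H_2$ with complex summands reducing
$A$. Then the graded commutant of $M(H_1)$ in $M$ is $M(H_2)$.
\end{lemma}

\proof Let $a\in M$ be homogeneous and graded commute with $M(H_1)$, and let
$b\in M(H_2)$ be homogeneous. Then $x=E_1(ba)$ is homogeneous and graded
commutes with $M(H_1)$. If $x$ is even, it is a scalar by (F3). If it is odd,
then $xx^*=-x^*x$, so $x=0$. Thus $\varphi(cba)=\varphi(c)\varphi(ba)$ for
$c\in M(H_1)$. By (F2) the right side equals $\varphi(cbE_2(a))$. The
products $cb$ span a weakly dense subspace, so $a=E_2(a)$.
\qed

The operators $U_g$, $g\in G$, are orthogonal on $K$ and commute with $S$.
They act unitarily on $K_\C$ and on $\K$, and $\Gamma(U_g)$ implements
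automorphisms $\alpha_g$ of $M$ and of $M_0$. A conjugacy $\theta$ is
implemented by a unitary $\Theta\colon\F(\tilde\K)\to\F(\K)$ such that
$\Theta\Omega=\Omega$ and $\Theta\Gamma(\tilde U_g)=\Gamma(U_g)\Theta$.

We write $\hat G$ additively, and $e_g$ for its character corresponding to
$g\in G$. The spectral measure of $f\in K$, in $K_\C$ or in $\K$, is
equivalent to the symmetrization of its spectral measure in $H$. So it is
curved exactly when $f\in H_c$. Fix a symmetric probability measure $\kappa$
of maximal spectral type on $K_\C$, hence also on $\K$. A vector of
$\K^{\otimes k}$ has a spectral measure on $\hat G^k$ for the action of
$G^k$, and this measure is absolutely continuous with respect to $\kappa^k$.

\begin{lemma} \label{l2.3}
(i) If $U$ has no eigenvectors, then every isomorphism
$\theta\colon\tilde M\to M$ with $\theta\tilde\alpha=\alpha\theta$ is
state-preserving.

(ii) If $U$ and $A$ have no common eigenvector, then every conjugacy is even.
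\end{lemma}

\proof (i) The only $\Gamma(U)$-invariant vectors are the multiples of
$\Omega$. So $\frac1n\sum_{l<n}\alpha^l(a)\to\varphi(a)1$ $\sigma$-weakly,
and $\varphi$ is the only invariant normal state.

(ii) We need to consider only CAR. The group $G$ has no eigenvectors in
$\F(\K)\ominus\C\Omega$, hence none in $\tilde\K$. By Wiener's lemma there
are $g_n\in G$ such that $U_{g_n}\to0$ and $\tilde U_{g_n}\to0$ weakly. Write
$c_-$ for the odd part of $c$. For polynomials in the fields, Wick's formula
gives
$$
\lim_n\varphi(\alpha_{g_n}(a)\,b\,\alpha_{g_n}(c)\,d)
 =\varphi(ac)\varphi(bd)-2\varphi(ac_-)\varphi(b_-d).
$$
Since $\varphi$ is faithful and invariant, the expression under the limit is
$*$-strongly continuous in $(a,b,c,d)$ on bounded sets, uniformly in $n$. By
Kaplansky's theorem the formula holds on all of $M$, and likewise on
$\tilde M$. Taking $a=b=c^*$ and $d=c$, we find
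$\|\theta(c)_-\Omega\|=\|c_-\Omega\|$ for $c\in\tilde M$. So $\theta$ maps
the even part onto the even part. It then also preserves the odd part, which
is the orthogonal complement of the even one.
\qed

The last lemma lets us pass to the tracial algebras without losing spectral
information. By a {\it Markov map} we mean a normal unital completely
positive state-preserving map. It extends to a contraction of the Fock
spaces, which we denote by the same letter.

\begin{lemma} \label{l2.4}
There are $G$-equivariant Markov maps $\Psi\colon M_0\to M$ and
$\Psi^\sharp\colon M\to M_0$ acting on the Fock spaces as
$\Gamma(2^{-1/2}\iota)$ and $\Gamma(T)$, where $T\colon\K\to K_\C$ is an
injective contraction intertwining the representations of $G$.
\end{lemma}

\proof In $M(K\oplus K,S\oplus(-S))$ the fields $\Phi(2^{-1/2}(f\oplus f))$
have the two-point function $(f,g)_K$, so they generate a copy of $M_0$. Let
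$\Psi$ be the restriction to this copy of the conditional expectation onto
$M(K\oplus0)\cong M$. By (F2) it acts as $\Gamma(2^{-1/2}\iota)$.

Let $\Psi^\sharp$ be the dual of $\Psi$ in the sense of Accardi and Cecchini
\cite{AC}, that is, the Markov map determined by
$$
\tau(\Psi^\sharp(a)b)=\langle a\Omega,J\Psi(b)\Omega\rangle,\qquad
a\in M,\ b\in M_0.
$$
Let $J_0$, $j_0$ be the conjugations from (F1) for $M_0$. Since
$J_0b\Omega_0=b^*\Omega_0$, the Hilbert space adjoint of $\Psi^\sharp$ is
$J\Gamma(2^{-1/2}\iota)J_0=\Gamma(2^{-1/2}j\iota j_0)$. The operator
$j\iota j_0$ is an intertwiner with dense range, so
$T=2^{-1/2}(j\iota j_0)^*$ has the stated properties.
\qed

\section{Terms of higher degree: basic estimate} \label{s3}

Fix a conjugacy $\theta$, an integer $k\ge2$, and a unit vector
$y\in\tilde K$. Let $\sigma$ be the spectral measure of $y$ in $\tilde K_\C$,
and $m$ the spectral measure of $P_k\Theta y$ on $\hat G^k$. Let $\pi_1$ be
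the distribution of
$$
(z-z_2-\ldots-z_k,\ z_2,\ldots,z_k),
$$
where $z,z_2,\ldots,z_k$ are independent, $z$ has distribution $\sigma$, and
each $z_i$ has distribution $\kappa$. Let $\pi_i$ be obtained from $\pi_1$ by
exchanging the first and the $i$-th coordinates. The goal of this section is
the following restriction on $m$.

\begin{proposition} \label{p3.1}
The measure $m$ is absolutely continuous with respect to
$\pi_1+\ldots+\pi_k$.
\end{proposition}

The underlying fact is that many independent fields cannot be predicted from
a much smaller number of modes. Bounds of this kind are familiar from rate
distortion theory and from quantum random access codes \cite{Na}. We prove
the version we need. For a subspace $\V$, let $P_\V$ be the projection onto
it.

\begin{lemma} \label{l3.2}
Let $\Lambda\colon\tilde M_0\to M_0$ be a Markov map, and let
$\V\subset K_\C$, $\W\subset\tilde K_\C$ be finite-dimensional subspaces.
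Then the Hilbert--Schmidt norm satisfies
$$
\big\|P_\V^{\otimes k}P_k\Lambda|_\W\big\|^2_{HS}
 \le2^{k+1}(\dim\V\,\dim\W)^{1/2}.
$$
\end{lemma}

\proof At the cost of doubling the dimensions, we may assume that $\V$ and
$\W$ have real orthonormal bases $x_1,\ldots,x_r$ and $y_1,\ldots,y_d$. It
then suffices to bound the left side by $2^k\sqrt{rd}$. We use the same
letters for the corresponding fields.

\smallskip
\CAR Let $N$ be the algebra generated by the $x_i$, let $E_N$ be the
trace-preserving conditional expectation onto it, and put
$b_j=E_N\Lambda(y_j)$. These are self-adjoint contractions, and the left side
is at most $\sum_j\tau(b_j^2)$.

The algebra $N$ has an orthonormal basis of $2^r$ unitaries $u$. The state
$a\otimes b^{op}\mapsto\tau(ab)$ on $N\otimes N^{op}$ has density
$\sum_uu^*\otimes u^{op}$, so it is majorized by $2^r\tau\otimes\tau$.
Compose it with the positive trace-preserving map
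$E_N\Lambda\otimes{\rm id}$. We obtain a state
$$
\omega(a\otimes b^{op})=\tau(\Lambda(a)b)\quad\mbox{on }
\tilde M_0\otimes N^{op},\qquad\omega\le2^r\tau\otimes\tau.
$$
Put $X=\sum_jy_j\otimes b_j^{op}$, so that $\omega(X)=\sum_j\tau(b_j^2)$. The
trace of a product $y_{j_1}\ldots y_{j_n}$ is $\pm1$ if every index occurs an
even number of times, and zero otherwise. So the moments of $X$ with respect
to $\tau\otimes\tau$ are bounded in modulus by those of a sum of $d$
independent signs. For $t>0$, Jensen's inequality gives
$$
e^{t\omega(X)}\le\omega(e^{tX})\le2^r(\cosh t)^d\le2^re^{dt^2/2}.
$$
Optimizing in $t$, we get $\omega(X)\le\sqrt{2rd\log2}$.

\smallskip
\CCR Here $\Lambda$ is the conditional expectation for a coupling of two
probability spaces. On this coupling ${\bf x}=(x_i)$ and ${\bf y}=(y_j)$ are
standard Gaussian vectors. Put ${\bf z}=2^{-1/2}({\bf x}+{\bf x}')$, where
${\bf x}'$ is a standard Gaussian vector independent of both. The mutual
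information satisfies
$$
I({\bf y};{\bf z})\le I({\bf x};{\bf z})=\tfrac r2\log2.
$$
A probability measure with mean $v$ has relative entropy at least $|v|^2/2$
with respect to the standard Gaussian measure. Applying this to the
conditional distributions of ${\bf y}$ given ${\bf z}$, we obtain
$\sum_j\|\E(y_j|{\bf z})\|_2^2\le r\log2$. The passage from $\E(y_j|{\bf x})$
to $\E(y_j|{\bf z})$ multiplies the Hermite component of degree $k$ by
$2^{-k/2}$. So the left side is at most $2^kr$. It is also at most $d$, hence
at most $2^{k/2}\sqrt{rd}$.
\qed

\noindent{\it Proof of Proposition \ref{p3.1}.} Put
$\Lambda=\Psi^\sharp\circ\theta\circ\tilde\Psi\colon\tilde M_0\to M_0$. By
Lemma~\ref{l2.4},
$$
P_k\Lambda y=2^{-1/2}T^{\otimes k}P_k\Theta y,
$$
and $T^{\otimes k}$ is an injective intertwiner for $G^k$. So the spectral
measure of $P_k\Lambda y$ is equivalent to $m$. We denote all
projection-valued spectral measures by $E(\cdot)$.

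Let $\Sigma\subset\hat G^k$ be a Borel set with $\pi_i(\Sigma)=0$ for all
$i$. It suffices to show that
\begin{equation} \label{e3.1}
\langle P_k\Lambda y,E(\Sigma)x\rangle=0
\end{equation}
for $x=x_1\otimes\ldots\otimes x_k$, where the $x_i\in K_\C$ are unit
vectors. Let $\mu_i\ll\kappa$ be the spectral measure of $x_i$, and put
$\mu=\mu_1\times\ldots\times\mu_k$.

Fix $L>1$. Partition $\hat G$ into half-open dyadic squares $I$ of side
$2^{-n}$. For a box $Q=I_1\times\ldots\times I_k$, the set
$Q^+=I_1+\ldots+I_k$ is a union of at most $k^2$ squares. Call $Q$ {\it good}
if
$$
L\sigma(Q^+)\le\mu_i(I_i),\qquad i=1,\ldots,k,
$$
and {\it bad} otherwise.

\smallskip
First we show that the $\mu$-measure of the part of $\Sigma$ covered by bad
boxes tends to zero as $n\to\infty$. Consider the condition for $i=1$; the
others are treated in the same way. Fix $z_2,\ldots,z_k$, with sum $w$, and
let $\Sigma_1$ be the corresponding section of $\Sigma$. Since
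$\pi_1(\Sigma)=0$, for almost every such choice we have
$\sigma(\Sigma_1+w)=0$.

Let $I^*$ be the union of the squares at most $k$ steps away from $I$ in each
coordinate; there are at most $(2k+1)^2$ of them. If $Q$ contains
$(z_1,\ldots,z_k)$, then $Q^+\subset I_1^*+w$. Take a compact set
$C\subset\Sigma_1$. The $\mu_1$-measure of the set of $z_1\in C$ for which
the condition fails is at most
$$
L\sum_{I\cap C\ne\emptyset}\sigma(I^*+w)\le L(2k+1)^2\sigma(C_n+w),
$$
where $C_n$ is the closed $(k+1)2^{-n}$-neighbourhood of $C$ in the maximum
metric. The right side tends to $L(2k+1)^2\sigma(C+w)=0$. Inner regularity of
$\mu_1$ and dominated convergence in $z_2,\ldots,z_k$ prove the assertion.

\smallskip
Now average $1_\Sigma$ over each box with respect to $\mu$, and replace the
result by zero on the bad boxes. By martingale convergence and the previous
step, these functions tend to $1_\Sigma$ in $L^2(\mu)$. Hence $E(\Sigma)x$ is
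a limit of vectors of the form
$$
\zeta=\sum_{Q\ {\rm good}}c_QE(Q)x,\qquad\|\zeta\|\le1.
$$
For a square $I$ put $y_I=E(I)y$, and let $\zeta_I$ be the part of this sum
taken over the boxes with $I\subset Q^+$. By equivariance, $P_k\Lambda y_I$
is orthogonal to $E(Q)x$ unless $I\subset Q^+$. Therefore
\begin{equation} \label{e3.2}
\langle P_k\Lambda y,\zeta\rangle=\sum_I\langle P_k\Lambda y_I,\zeta_I\rangle,
\qquad\sum_I\|\zeta_I\|^2\le k^2.
\end{equation}

We group the squares by their mass. For $l\ge0$ let ${\cal I}_l$ be the set
of squares with $2^{-l-1}<\sigma(I)\le2^{-l}$, and put
$$
\W_l={\rm span}\{y_I:I\in{\cal I}_l\},\qquad
\V_l={\rm span}\{E(I)x_i:\mu_i(I)>L2^{-l-1},\ 1\le i\le k\}.
$$
If $I\in{\cal I}_l$, then $\zeta_I\in\V_l^{\otimes k}$ by the definition of a
good box. Moreover,
$$
\sum_l2^{-l}\dim\W_l\le2,\qquad
\sum_l2^{-l}\dim\V_l\le\sum_{i,I}\ \sum_{l:\,2^{-l}<2\mu_i(I)/L}2^{-l}
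 \le\frac{4k}L.
$$
The vectors $y_I$, $I\in{\cal I}_l$, are orthogonal and
$\|y_I\|^2\le2^{-l}$. So (\ref{e3.2}), Lemma~\ref{l3.2} and the
Cauchy--Schwarz inequality give
\begin{align*}
|\langle P_k\Lambda y,\zeta\rangle|^2
 &\le k^2\sum_l\sum_{I\in{\cal I}_l}\|P_{\V_l}^{\otimes k}P_k\Lambda y_I\|^2\\
 &\le k^22^{k+1}\sum_l2^{-l}(\dim\V_l\,\dim\W_l)^{1/2}
  \le k^22^{k+1}(8k/L)^{1/2}.
\end{align*}
Letting $n\to\infty$ and then $L\to\infty$, we obtain (\ref{e3.1}).
\qed

\section{Splitting along weak limits} \label{s4}

We keep the notation of Section~\ref{s3}, and for CAR we assume that $\theta$
is even. By a {\it limit character} we mean a weak$^*$ limit in
$L^\infty(\kappa)$ of a sequence $e_{g_n}$, $g_n\in G$.

\begin{proposition} \label{p4.1}
Let $\chi$ be a limit character. Then for $m$-almost all $(z_1,\ldots,z_k)$,
\begin{equation} \label{e4.1}
\chi(z_2)\ne0\quad\Longrightarrow\quad|\chi(z_1)|=1.
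\end{equation}
\end{proposition}

\proof If $e_{g_n}\to\chi$, then $U_{g_n}$ converges weakly on $\K$ to
$R=\int\chi\,dE$. After passing to a subsequence, $\tilde U_{g_n}$ converges
weakly to $\tilde R=\int\tilde\chi\,dE$ for some limit character $\tilde\chi$
of the second system. Second quantization is weakly continuous on
contractions, so $\Theta\Gamma(\tilde R)\Theta^*=\Gamma(R)$. Taking absolute
values, we get
\begin{equation} \label{e4.2}
\Theta\,\Gamma(|\tilde R|)\,\Theta^*=\Gamma(|R|).
\end{equation}

Fix $0<c<1$. The function $|\chi|$ is symmetric, so the set $\{|\chi|>c\}$
and its complement determine a spectral decomposition $H=H_1\oplus H_2$. The
corresponding subspaces $\K_1$, $\K_2$ of $\K$ are the spectral subspaces of
$|R|$ for $(c,1]$ and $[0,c]$. Define $\tilde H_1$, $\tilde H_2$ similarly.

On the $p$-particle space, $\Gamma(|R|)$ acts as the function
$\prod_{i\le p}|\chi(z_i)|$, which does not exceed any of its factors. So the
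spectral subspace of $\Gamma(|R|)$ for $(c,1]$ is contained in $\F(\K_1)$. By
(\ref{e4.2}), $\Theta f\in\F(\K_1)$ for $f\in\tilde H_1$, and
Lemma~\ref{l2.1} gives $\theta(M(\tilde H_1))\subset M(H_1)$. The same
argument for $\theta^{-1}$ gives equality. Passing to graded commutants, we
conclude from Lemma~\ref{l2.2} that
$$
\theta(M(\tilde H_2))=M(H_2).
$$

Write $y=y_1+y_2$ with $y_l\in\tilde H_l$. By (\ref{e4.2}), $\Theta y_2$ is
the spectral component of $\Theta y$ on which $\Gamma(|R|)\le c$, and we have
just seen that it lies in $\F(\K_2)$. Thus, $m$-almost everywhere,
$\prod_i|\chi(z_i)|\le c$ implies $|\chi(z_i)|\le c$ for all $i$. Letting $c$
run through the rationals, we obtain
$$
|\chi(z_2)|\le\prod_i|\chi(z_i)|\le|\chi(z_1)|\,|\chi(z_2)|
$$
almost everywhere, which is (\ref{e4.1}).
\qed

\section{Translates of curved measures} \label{s5}

This section concerns only measures on $\hat G$. We write $\|\cdot\|$ for the
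total variation norm and $\hat\nu(g)=\int e_g\,d\nu$. The following lemma is
in the spirit of the Mackey--Weil theorem on quasi-invariant measures
\cite{Ma}, and of the work of Taylor \cite{T} and of Host, M\'ela and Parreau
\cite{HMP} on measure algebras and non-singular translations.

\begin{lemma} \label{l5.1}
Let $\mu$ and $\nu$ be probability measures on $\hat G$ such that
$\|\mu*\delta_w-\mu*\delta_{w'}\|\le1/10$ for $\nu\times\nu$-almost all
$(w,w')$. Put $D=\{g\in G:|\hat\nu(g)|\ge1/2\}$. If $\{e_g:g\in D\}$ is
relatively compact in $L^2(\mu)$, then $\mu$ is not curved.
\end{lemma}

\proof Let $\mu_n$ be the convolution of $\mu$ with the normalized area on
the square $[-1/n,1/n]^2$, and let $h_n$ be the square root of its density.
By Plancherel's theorem $p_n=|\hat h_n(g)|^2dg$ is a probability measure on
$G$, and
$$
r_n(w):=\int_{\hat G}h_n(z)h_n(z+w)\,dz=\int_Ge_g(w)\,dp_n(g).
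$$
Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, we have
$r_n(w)\ge1-\frac12\|\mu*\delta_w-\mu\|$. Hence
$$
\int|\hat\nu|^2dp_n=\iint r_n(w-w')\,d\nu(w)\,d\nu(w')\ge\frac{19}{20}.
$$
The left side is at most $1-\frac34p_n(G\setminus D)$, so
\begin{equation} \label{e5.1}
p_n(G\setminus D)\le1/15\quad\mbox{for all }n.
\end{equation}

Let $\G$ be the closure of $\{e_g:g\in G\}$ in $L^2(\mu)$. It is a second
countable topological group of unimodular functions, and the closure $\bar D$
of $\{e_g:g\in D\}$ is compact. We claim that $\G$ is locally compact. If
$g\notin D-D$, then for each $g'$ one of $g'$ and $g'-g$ lies outside $D$. By
(\ref{e5.1}) and the Cauchy--Schwarz inequality,
$$
|\hat\mu_n(g)|=|\langle e_gh_n,h_n\rangle|
 \le\int|\hat h_n(g'-g)|\,|\hat h_n(g')|\,dg'\le\frac2{\sqrt{15}}<\frac35.
$$
Letting $n\to\infty$, we get $|\hat\mu(g)|\le3/5$. So the open neighbourhood
$\{u\in\G:\Rp\int u\,d\mu>3/5\}$ of the unit is contained in the compact set
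$\bar D\bar D^{-1}$. This proves the claim.

Let $Z$ be the dual group of $\G$. The homomorphism $G\to\G$ is continuous
and has dense range, so its dual $Z\to\hat G$ is continuous and injective. We
regard $Z$, with its own topology, as a subgroup of $\hat G$. The function
$u\mapsto\int u\,d\mu$ on $\G$ is continuous and positive definite. By
Bochner's theorem it is the Fourier transform of a measure on $Z$, whose
image in $\hat G$ must be $\mu$. Thus $\mu$ is carried by $Z$.

The set $O$ of $w\in Z$ such that $|w(u)-1|\le1/2$ for all $u\in\bar D$ is a
neighbourhood of zero in $Z$. For $w\in O$, (\ref{e5.1}) gives
$$
r_n(w)\ge\frac12\cdot\frac{14}{15}-\frac1{15}=\frac25.
$$
On the other hand, for every continuous function $0\le\psi\le1$ on $\hat G$,
$$
\limsup_nr_n(w)\le\Big(\int\psi\,d\mu\Big)^{1/2}
 +\Big(\int(1-\psi)\,d(\mu*\delta_{-w})\Big)^{1/2}.
$$
If $\mu\perp\mu*\delta_{-w}$, the right side can be made arbitrarily small.
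So $\mu\not\perp\mu*\delta_{-w}$ for all $w\in O$. If $\mu$ were carried by a
Haar null set $F\subset Z$, Fubini's theorem would give $\mu(F+w)=0$ for
Haar-almost all $w\in Z$, and hence $\mu\perp\mu*\delta_{-w}$ for some
$w\in O$. Therefore $\mu$ is not singular to the Haar measure of $Z$.

It remains to identify that measure. By the structure theorem
\cite[Theorem 24.30]{HR}, $Z$ has an open subgroup $\R^l\times C$ with $C$
compact. The group $C$ is isomorphic to a compact subgroup of $\hat G$, so it
is finite or a circle. Thus $Z$ is a Lie group with countably many
components, injectively immersed in $\hat G$. Its identity component is a
point, a line, or all of $\hat G$. Hence the Haar measure of $Z$ is
equivalent to a flat measure.
\qed

For $\Sigma\subset\hat G^2$ put $\Sigma^w=\{z:(z,w)\in\Sigma\}$ and
$\Sigma_z=\{w:(z,w)\in\Sigma\}$.

\begin{proposition} \label{p5.2}
Let $\sigma$ be a curved measure and $\Sigma\subset\hat G^2$ a Borel set with
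$\kappa^2(\Sigma)>0$. Suppose that
\begin{equation} \label{e5.2}
(\kappa|_{\Sigma^w})*\delta_w\ll\sigma\quad
\mbox{for $\kappa$-almost all }w.
\end{equation}
Then there is a limit character $\chi$ such that $\chi(w)\ne0$ and
$|\chi(z)|<1$ for all $(z,w)$ in a subset of $\Sigma$ of positive
$\kappa^2$-measure.
\end{proposition}

\proof Write $\kappa_F$ for the normalized restriction of $\kappa$ to $F$,
and put $\varepsilon=1/200$. Approximating $\Sigma$ by finite unions of
rectangles, we find sets $F_1$, $F_2$ of positive measure such that
$(\kappa_{F_1}\times\kappa_{F_2})(\Sigma)>1-\varepsilon$. After shrinking
$F_2$, we may assume that every $w\in F_2$ satisfies (\ref{e5.2}) and
$\kappa_{F_1}(\Sigma^w)>1-\varepsilon$.

Each measure $\kappa_{F_1}*\delta_w$, $w\in F_2$, is then within distance
$\varepsilon$ of the separable space $L^1(\sigma)$. So countably many closed
balls of radius $3\varepsilon/2$ contain all of them. The preimages of these
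balls are Borel sets, by lower semicontinuity of the norm. Shrinking $F_2$
once more, we may assume that
$$
\|\kappa_{F_1}*\delta_w-\kappa_{F_1}*\delta_{w'}\|\le3\varepsilon,
\qquad w,w'\in F_2.
$$
Put
$$
\nu=\kappa_{F_2},\qquad F_0=\{z\in F_1:\nu(\Sigma_z)>1/2\},\qquad
\mu=\kappa_{F_0}.
$$
By Markov's inequality $\kappa_{F_1}(F_1\setminus F_0)\le2\varepsilon$, so
$\|\mu-\kappa_{F_1}\|\le4\varepsilon$. Consequently
$\|\mu*\delta_w-\mu*\delta_{w'}\|\le11\varepsilon<1/10$ for $w,w'\in F_2$.

The measure $\mu$ is curved. Indeed, suppose that $\mu|_F$ is non-zero and
flat. By Fubini's theorem $\mu(F\cap\Sigma^w)>0$ for some $w\in F_2$. Then
$(\mu|_{F\cap\Sigma^w})*\delta_w$ is a non-zero flat measure absolutely
continuous with respect to $\sigma$, which is impossible.

By Lemma~\ref{l5.1} there is a sequence $g_n$ with $|\hat\nu(g_n)|\ge1/2$
such that $e_{g_n}$ has no subsequence convergent in $L^2(\mu)$. We may
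assume that $e_{g_n}$ converges weak$^*$ in $L^\infty(\kappa)$ to a limit
character $\chi$. The convergence in $L^2(\mu)$ is weak but not strong, so
$|\chi|<1$ on a set of positive $\mu$-measure. Also
$|\int\chi\,d\nu|\ge1/2$, so $\nu\{\chi\ne0\}\ge1/2$. For every $z\in F_0$
the set $\Sigma_z\cap\{\chi\ne0\}$ therefore has positive $\nu$-measure.
Fubini's theorem finishes the proof.
\qed

\section{Linearity of conjugacies: end of the proof} \label{s6}

\noindent{\it Proof of Theorem \ref{t1.1}.} Let $y\in\tilde H_c$ be a unit
vector of $\tilde K$, so that its spectral measure $\sigma$ is curved. Since
$\theta$ preserves the states, $P_0\Theta y=0$. Suppose that
$P_k\Theta y\ne0$ for some $k\ge2$, and let $m$ be the spectral measure of
this vector.

The measure $m$ is invariant under permutations of the coordinates. By
Proposition~\ref{p3.1}, its part $m_1$ absolutely continuous with respect to
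$\pi_1$ is therefore non-zero. Write $m_1=q\,\kappa^k$. Disintegrating $m_1$
and $\pi_1$ over the last $k-1$ coordinates, we see that for almost all
$(z_2,\ldots,z_k)$
\begin{equation} \label{e6.1}
\big(q(\cdot\,,z_2,\ldots,z_k)\,\kappa\big)*\delta_{z_2+\ldots+z_k}\ll\sigma.
\end{equation}
Let $\Sigma_0$ be the set of $(z_1,z_2)$ at which the integral of $q$ over
the remaining variables is positive. By Proposition~\ref{p4.1}, every limit
character satisfies (\ref{e4.1}) $\kappa^2$-almost everywhere on $\Sigma_0$.

By Fubini's theorem we can fix $z_3,\ldots,z_k$ (there is nothing to fix if
$k=2$) so that (\ref{e6.1}) holds for almost all $z_2$ and the set
$$
\Sigma=\{(z_1,z_2)\in\Sigma_0:q(z_1,z_2,z_3,\ldots,z_k)>0\}
$$
has positive measure. Then $\Sigma$ satisfies (\ref{e5.2}) for the curved
measure $\sigma*\delta_{-z_3-\ldots-z_k}$. Proposition~\ref{p5.2} gives a
limit character that violates (\ref{e4.1}) on a subset of $\Sigma_0$ of
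positive measure. This is a contradiction.

Thus $\Theta y\in\K$. Since $\Theta y$ also lies in
$\overline{M_{sa}\Omega}$, it belongs to $K$ by (F1). Its spectral measure is
curved, so it belongs to $H_c$. Let $V$ be the restriction of $\Theta$ to
$\tilde H_c$. The same argument for $\theta^{-1}$ shows that $V$ maps
$\tilde H_c$ onto $H_c$, and clearly $V\tilde U=UV$.

The operators $\theta(\Phi(f))$ and $\Phi(Vf)$ agree on $\Omega$, so they are
equal by the remark preceding Lemma~\ref{l2.1}. Hence
$\theta(M(\tilde H_c))=M(H_c)$, and Lemma~\ref{l2.2} gives
$\theta(M(\tilde H_f))=M(H_f)$.

Finally, $V$ preserves the scalar product (\ref{e2.1}). So it is orthogonal
for $(\cdot\,,\cdot)_K$ and $V\tilde S=SV$. For CAR this is the assertion.
For CCR, $V$ intertwines the operators $-S^2=(1+2A)^{-2}$. Hence it
intertwines the operators $A$, and then the complex structures $i=-S(1+2A)$.
It follows that $V$ is unitary.
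\qed

\noindent{\it Proof of Corollary \ref{c1.2}.} An orthogonal operator
$\tilde K\to K$ intertwining the pairs $(U,S)$ defines an even conjugacy. We
check that such an operator exists exactly when the systems are one-particle
equivalent. For CCR this follows from the last paragraph of the preceding
proof.

For CAR, the complexification of $(K,U,S)$ is $H\oplus\bar H$ with the
operators $U\oplus\bar U$ and $i(2(A\oplus(1-\bar A))-1)$. So one-particle
equivalence means that there is a unitary $u\colon\tilde K_\C\to K_\C$
intertwining the pairs $(U,S)$. Its complex conjugate $\bar u$ intertwines
them too. If $-e^{2it}$ is not an eigenvalue of $u^*\bar u$, then
$e^{it}u+e^{-it}\bar u$ is a real injective intertwiner with dense range. Its
polar part is the required orthogonal operator.

The necessity in the first assertion now follows from Theorem~\ref{t1.1} and
Lemma~\ref{l2.3}. Conversely, a conjugacy of the flat parts is even by
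Lemma~\ref{l2.3}. By (F2), its graded tensor product with a Bogoliubov
conjugacy of the curved parts is a conjugacy of the whole systems.

By our assumptions on the kernels, the integrand in (\ref{e1.1}) is positive
whenever the fibre is non-zero. So an ergodic system has zero entropy only if
$U$ has singular continuous spectrum, and then $H=H_c$.
\qed

\noindent{\it Proofs of Corollaries \ref{c1.3}--\ref{c1.5}.} If $A=1/2$, then
$B=1$ and the spectrum lies on the circle $(\R/\Z)\times\{0\}$, which is a
line. So $H_c$ is the singular continuous subspace of $U$. An automorphism of
the CAR C$^*$-algebra preserves its unique trace and therefore extends to the
factor. This gives Corollary~\ref{c1.3}.

In Corollary~\ref{c1.4} the spectral measures are carried by the graph of a
function, so they are singular to area. By assumption they vanish on every
line. Hence $H=H_c$, and Corollary~\ref{c1.2} reduces conjugacy to
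one-particle equivalence. For CAR, the fibre of $A\oplus(1-\bar A)$ over the
point $e^{2\pi ix}$ of the spectrum of $U\oplus\bar U$ has the eigenvalues
$\rho(x)$ and $1-\rho(-x)$. For CCR, the fibre of $A$ is $\rho(x)$. This
gives the stated conditions.

For Corollary~\ref{c1.5} take $U=1$ and $\tilde U=1$. Then $H=H_c$, and every
state-preserving isomorphism is a conjugacy. It is even by
Lemma~\ref{l2.3}(ii), so Theorem~\ref{t1.1} applies.
\qed

\section*{Appendix A}

The restriction to $H_c$ in Theorem~\ref{t1.1} cannot be dropped. Let $U$ be
the bilateral shift of an orthonormal basis $\{f_j\}_{j\in\Z}$, let $A$ be a
scalar, and put $n_j=a^*(f_j)a(f_j)$. The automorphisms
$\Ad\exp(i\sum_{|j|\le p}n_jn_{j+1})$ preserve $\varphi$, and as $p\to\infty$
they converge to a conjugacy of the system with itself. This conjugacy maps
$a(f_0)$ to $e^{-i(n_{-1}+n_1)}a(f_0)$, so it is not linear.

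Still, the flat part has a canonical decomposition. Suppose that $U$ and $A$
have no common eigenvector. For a line $\ell$ through zero, let
$H_\ell\subset H_f$ consist of the vectors whose spectral measures are
carried by countably many translates of $\ell$. Let $H_\infty$ consist of the
vectors whose spectral measures are absolutely continuous with respect to
area. Then $H_f=H_\infty\oplus\bigoplus_\ell H_\ell$.

\medskip\noindent
{\bf Proposition A.1} {\it Every conjugacy maps $M(\tilde H_\ell)$ onto
$M(H_\ell)$ for each $\ell$, and $M(\tilde H_\infty)$ onto $M(H_\infty)$. In
particular, the entropy of each of these subsystems is a conjugacy
invariant.}

\medskip
\proof By Theorem~\ref{t1.1} and Lemma~\ref{l2.3} we may assume that $H=H_f$
and $\tilde H=\tilde H_f$. The line $\ell$ is a closed subgroup of $\hat G$.
The subspace $\K_\ell\subset\K$ corresponding to $H_\ell$ is the closed span
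of the eigenvectors of the annihilator $\ell^\perp\subset G$. A convolution
with a non-atomic measure is non-atomic, so the closed span of the
eigenvectors of $\ell^\perp$ in $\F(\K)$ is $\F(\K_\ell)$. Hence
$\Theta\F(\tilde\K_\ell)=\F(\K_\ell)$, and the assertion for $H_\ell$ follows
from (F2). The assertion for $H_\infty$ then follows from Lemma~\ref{l2.2}.
\qed

If the entropy is finite, then $A_z$ has pure point spectrum for almost all
$z$ \cite[Corollary 1.2]{N}, and so $H_\infty=0$. The conjugacy problem for
ergodic systems of finite entropy is thereby reduced to the case of
absolutely continuous spectrum on a family of parallel lines. This remaining
case contains the systems with absolutely continuous $U$ and pure point $A$
considered in \cite{SV}, and the examples of \cite[Appendix A]{N}.

\end{document}
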